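\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Te}{Theorem}[section]
\newtheorem{Po}[Te]{Proposition}
\newtheorem{Cr}[Te]{Corollary}
\newtheorem{Lm}[Te]{Lemma}
\newtheorem{Rk}[Te]{Remark}
\newcommand{\Bdm}{\noindent{\it Proof.}\ }
\newcommand{\Edm}{\ \rule{2mm}{2mm}\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\col}[3]{\left(\begin{smallmatrix}#1\\#2\\#3\end{smallmatrix}\right)}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The Hochschild homology of the Calabi-Yau algebra\\ of Jordan type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger and Pichereau identified the Hochschild homology of the 3-Calabi-Yau algebra of Jordan type with the Poisson homology of the potential $-x^2z$, and computed it. We give a short proof of their theorem. The de Rham differential reduces the Poisson complex to the contraction with one vector field in the plane. Connes' operator reduces the comparison with Hochschild homology to checking two explicit formulas. We also obtain two classes which are missing from the original lists.
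\end{abstract}

\section{Introduction}

When a filtered algebra $A$ has a smooth commutative graded algebra $S=\gr(A)$, the commutator of $A$ induces a Poisson bracket on $S$. Brylinski~\cite{bry} related the Poisson homology of $S$ to the Hochschild homology of $A$ by a spectral sequence
\begin{equation}\label{ss}
E^2=HP_\bullet(S)\Longrightarrow HH_\bullet(A).
\end{equation}
In order to use it on a given algebra, one has two questions to settle.

\smallskip
(Q1) What is $HP_\bullet(S)$?

(Q2) Is every Poisson class the leading term of a Hochschild cycle?
\smallskip

A positive answer to (Q2) makes (\ref{ss}) degenerate at $E^2$. Degeneration was proved by Kassel~\cite{kas} for enveloping algebras. Van den Bergh~\cite{vdb} treated both questions for the generic Sklyanin algebras in three generators, whose bracket comes from a potential with an isolated singularity, and Pichereau~\cite{pic} answered (Q1) for all weight-homogeneous potentials of this kind. Berger and Pichereau~\cite{bp} then dealt with the potential $-x^2z$, which is singular along a plane. Their answer to (Q1) rests on an induction on the degree, carried out by vector calculus in three variables. For (Q2), they construct cycles in the Koszul complex family by family, with long correction terms.

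The purpose of this paper is to give a short proof of their main result (\cite{bp}, Theorem 1.1). To state it, we set $\phi=-x^2z$ and we introduce the differential forms
\begin{gather*}
\theta=z\,dx-x\,dz,\qquad \eta=2z\,dx+x\,dz,\qquad \nu=dz\wedge dx,\\
\varepsilon=x\,dy\wedge dz+y\,dz\wedge dx+z\,dx\wedge dy,
\end{gather*}
together with the vector spaces
$$M=x\CC[y]\oplus\CC[y,z],\qquad N=x\CC[\phi]\oplus\CC[z],\qquad U=y\,\CC[y,z]\,\eta .$$

\begin{Te}\label{main}
Filter the algebra
$$B=\CC\langle x,y,z\rangle/(zy-yz-2xz,\ zx-xz,\ yx-xy-x^2)$$
by the degree in $y$, and equip $S=\gr(B)=\CC[x,y,z]$ with the Poisson bracket of potential $\phi$. The Brylinski spectral sequence of $B$ degenerates at $E^2$, and its edge morphisms induce a canonical isomorphism $\gr\, HH_\bullet(B)\simeq HP_\bullet(S)$. Explicit cycles lift it to an isomorphism $HH_\bullet(B)\simeq HP_\bullet(S)$, and one has
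\begin{eqnarray*}
HH_0(B)&\simeq& M,\\
HH_1(B)&\simeq& N\theta\oplus dM\oplus U,\\
HH_2(B)&\simeq& \CC[\phi]\,\varepsilon\oplus N\nu\oplus dU,\\
HH_3(B)&\simeq& \CC[\phi]\,dx\wedge dy\wedge dz,\\
HH_p(B)&=&0\quad\mbox{for } p\geq4.
\end{eqnarray*}
\end{Te}

The bases of column vectors displayed in~\cite{bp} are recovered in Corollary~\ref{columns}, with one correction: the class of $\theta$ must be added to the list for $HH_1$, and the class of $\nu$ to the list for $HH_2$ (Remark~\ref{missing}).

Our proof makes systematic use of the de Rham differential $d$. In Section 2, we write the forms on $S$ as sums of terms $y^m\alpha+d(y^m\beta)$, where $\alpha$ and $\beta$ involve only $x$ and $z$. The Poisson differential then acts on $\alpha$ and $\beta$ by contraction with a vector field, and (Q1) is answered without any induction. In Section 3, we work in the Hochschild complex, where $d$ is lifted by Connes' operator. Only the summands $U$ and $\CC[\phi]\varepsilon$ then call for a verification. Neither the Koszul property nor the Calabi-Yau property of $B$ is needed.

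No result of~\cite{bp} is used in the proof, but several ingredients come from earlier work. The method of proving degeneration by lifting cycles is that of~\cite{vdb,bp}. The filtration and the cyclic tensor $\gamma$ of Section 3 are taken from~\cite{bp}, and parts 1) and 2) of our Lemma~\ref{plane} are close to Lemmas 5.5 and 5.3 there. The relation between Connes' operator and $d$ is classical~\cite{lod}; it appears in the present context in~\cite{bry,kas,pel}. The parallel between Ore extensions by a derivation and Poisson polynomial rings is studied, for prime ideals, by Jordan~\cite{jor}.

\section{Poisson homology by reduction to two variables}

The bracket of potential $\phi$ is given by
$$\{x,y\}=\frac{\partial\phi}{\partial z}=-x^2,\qquad \{y,z\}=\frac{\partial\phi}{\partial x}=-2xz,\qquad \{z,x\}=\frac{\partial\phi}{\partial y}=0.$$
In other words, it vanishes on $R=\CC[x,z]$, and $\{y,h\}=\xi(h)$ for $h\in R$, where
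$$\xi=x^2\frac{\partial}{\partial x}-2xz\frac{\partial}{\partial z}.$$
Let $\Omega$ be the space of polynomial differential forms in $x,y,z$. By definition, $HP_\bullet(S)$ is the homology of $\Omega$ for the differential
\begin{eqnarray*}
\delta(f_0\,df_1\cdots df_p)&=&\sum_{i\geq1}(-1)^{i+1}\{f_0,f_i\}\,df_1\cdots\widehat{df_i}\cdots df_p\\
&&+\sum_{1\leq i<j}(-1)^{i+j}f_0\,d\{f_i,f_j\}\,df_1\cdots\widehat{df_i}\cdots\widehat{df_j}\cdots df_p ,
\end{eqnarray*}
which satisfies $\delta d+d\delta=0$ (\cite{bry}, Section 1).

Denote by $\Lambda=R\oplus\Lambda^1\oplus R\nu$ the space of forms in $x,z$ alone, and by $\iota:\Lambda\to\Lambda$ the contraction with $\xi$. We give \emph{weight} 1 to $y$ and $dy$, and weight 0 to $\Lambda$. Since $d(y^m\beta)=my^{m-1}dy\wedge\beta+y^md\beta$, a form of weight $m\geq1$ can be written in exactly one way as
\begin{equation}\label{normal}
y^m\alpha+d(y^m\beta),\qquad\alpha,\beta\in\Lambda .
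\end{equation}
The definition of $\delta$ gives $\delta(y^m\alpha)=my^{m-1}\iota\alpha$. As $\delta$ anticommutes with $d$, the whole Poisson complex is described by $\delta\Lambda=0$ and
\begin{equation}\label{key}
\delta\big(y^m\alpha+d(y^m\beta)\big)=m\big(y^{m-1}\iota\alpha-d(y^{m-1}\iota\beta)\big).
\end{equation}

So we only have to study $\iota$ and $d$ on $\Lambda$. For $f,g,h\in R$, one has
\begin{equation}\label{formulas}
\iota(f\,dx+g\,dz)=x(xf-2zg),\qquad \iota\nu=d\phi=-x\eta,\qquad dh\wedge d\phi=\xi(h)\,\nu .
\end{equation}
If $h$ is homogeneous of degree $e$, one also has
\begin{equation}\label{euler}
d(h\theta)=(e+2)\,h\nu,\qquad (e+3)\,h\,d\phi=3\,d(h\phi)+\xi(h)\,\theta .
\end{equation}
The first equality is Euler's formula. The second one results from contracting the last equality of (\ref{formulas}) with $x\frac{\partial}{\partial x}+z\frac{\partial}{\partial z}$, which gives $eh\,d\phi-3\phi\,dh=\xi(h)\theta$.

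Let $J$ be the ideal $(x^2,xz)$ of $R$ and let $H=\CC x\oplus\CC[z]$, so that $R=J\oplus H$.

\begin{Lm}\label{plane}
1) $\ker\xi=\CC[\phi]$ and $R=\xi(R)\oplus N$.
\\ 2) $\iota\Lambda=J\oplus R\,d\phi$ and $\ker\iota=\iota\Lambda\oplus K$, where $K=H\oplus\CC[z]\eta$.
\\ 3) $\Lambda=(\iota\Lambda+d\iota\Lambda)\oplus H\oplus dH\oplus N\theta\oplus N\nu$.
\end{Lm}
\Bdm
1) We have $\xi(x^iz^j)=(i-2j)\,x^{i+1}z^j$. The monomials which are killed are the $x^{2j}z^j$, and those which are not reached are the $z^j$ and the $x^{2j+1}z^j$.

2) By (\ref{formulas}), $\iota$ maps $\Lambda^1$ onto $J$ with kernel $R\eta$, and it maps $R\nu$ bijectively onto $R\,d\phi=xR\eta$. We conclude with $R=J\oplus H$ and $R\eta=xR\eta\oplus\CC[z]\eta$.

3) The components of $\iota\Lambda+d\iota\Lambda$ in degrees $0$, $1$, $2$ are $J$, $dJ+R\,d\phi$ and $\xi(R)\nu$, so only degree 1 remains to be examined. By (\ref{euler}), $d$ maps $R\theta$ bijectively onto $R\nu$. Closed 1-forms are exact and $H$ contains the constants, hence
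$$\Lambda^1=dR\oplus R\theta=dJ\oplus dH\oplus\xi(R)\theta\oplus N\theta .$$
Since $\phi\in J$, the second equality of (\ref{euler}) shows that $dJ+R\,d\phi=dJ\oplus\xi(R)\theta$.
\Edm

\begin{Po}\label{poisson}
The space
$$W=M\oplus dM\oplus U\oplus dU\oplus N\theta\oplus N\nu\oplus\CC[\phi]\,\varepsilon\oplus\CC[\phi]\,dx\wedge dy\wedge dz$$
is a complement of $\delta\Omega$ in $\ker\delta$. Thus $HP_\bullet(S)\simeq W$.
\end{Po}
\Bdm
By (\ref{key}), we can treat each weight separately, and the boundaries of weight $m\geq0$ form the space $y^m\iota\Lambda+d(y^m\iota\Lambda)$. According to Lemma~\ref{plane}, the homology of weight 0 is therefore represented by $H\oplus dH\oplus N\theta\oplus N\nu$.

Let $m\geq1$. The forms (\ref{normal}) with $\iota\alpha=\iota\beta=0$ are cycles. By Lemma~\ref{plane}, they make up the direct sum of the boundaries and of $y^mK\oplus d(y^mK)$. As
$$M=\bigoplus_{m\geq0}y^mH,\qquad U=\bigoplus_{m\geq1}y^m\CC[z]\eta,$$
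we have so far obtained the first six summands of $W$. For $m\geq2$ there is no other cycle, by (\ref{key}) and the uniqueness of (\ref{normal}) in weight $m-1$.

In weight 1, the form $y\alpha+d(y\beta)$ is a cycle if and only if $\iota\alpha=d\iota\beta$. The cycles already counted are thus the kernel of the linear map $\rho$ which sends such a cycle to $\iota\beta$, and it remains to find the image of $\rho$. Write $\iota\beta=f+h\,d\phi$ with $f\in J$, $h\in R$. Then $d\iota\beta=df+\xi(h)\nu$ has to lie in $\iota\Lambda=J\oplus R\,d\phi$. This forces $\xi(h)=0$ and $\xi(f)\nu=df\wedge d\phi=0$, so that $h\in\CC[\phi]$ and $f\in\CC[\phi]\cap J=\phi\,\CC[\phi]$. Hence
$$\mathrm{Im}\,\rho\subseteq\phi\,\CC[\phi]\oplus\CC[\phi]\,d\phi .$$
On the other hand, $\varepsilon=y\nu-dy\wedge\theta$ and (\ref{euler}) give, for $r\geq0$,
\begin{equation}\label{extra}
\phi^r\varepsilon=3(r+1)\,y\phi^r\nu-d(y\phi^r\theta),\qquad \phi^rdx\wedge dy\wedge dz=d(y\phi^r\nu).
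\end{equation}
Since $\iota\nu=d\phi$ and $\iota\theta=-3\phi$, these two forms satisfy $\iota\alpha=d\iota\beta$, and $\rho$ sends them to $3\phi^{r+1}$ and $\phi^rd\phi$. So $\rho$ maps the sum of the last two summands of $W$ bijectively onto $\mathrm{Im}\,\rho$.
\Edm

Let us translate this result into the notation of~\cite{bp}, where a column lists the coefficients of a 1-form on $dx,dy,dz$, or those of a 2-form on $dy\wedge dz$, $dz\wedge dx$, $dx\wedge dy$.

\begin{Cr}\label{columns}
Set
$$u_{n,k}=\col{(2n+3)\,yz}{-3k\,xz}{(-2n+3(k-1))\,xy}y^{k-1}z^{n+1-k},\qquad
o_{n,k}=\col{(k+1)\,x}{(2(n-k)+1)\,y}{-2(k+1)\,z}y^kz^{n-k}.$$
Then
\begin{eqnarray*}
HP_1(S)&\simeq&\CC[\phi]\col{xz}{0}{-x^2}\oplus\CC[z]\col{z}{0}{-x}
\oplus\bigoplus_{\substack{n\geq1\\0\leq k\leq n}}\CC\col{0}{ky^{k-1}z^{n-k}}{(n-k)y^kz^{n-1-k}}\\
&&\oplus\ \bigoplus_{n\geq0}\CC\col{y^n}{nxy^{n-1}}{0}\oplus\bigoplus_{\substack{n\geq0\\1\leq k\leq n+1}}\CC\,u_{n,k},\\
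HP_2(S)&\simeq&\CC[\phi]\col{x}{y}{z}\oplus\big(x\CC[\phi]\oplus\CC[z]\big)\col{0}{1}{0}\oplus\bigoplus_{0\leq k\leq n}\CC\,o_{n,k}.
\end{eqnarray*}
\end{Cr}
\Bdm
In $HP_1$, the first two summands form $N\theta$. The next two are spanned by the $d(y^kz^{n-k})$ and the $d(xy^n)$, so they form $dM$. In $HP_2$, the first two summands are $\CC[\phi]\varepsilon$ and $N\nu$. Finally,
$$u_{n,k}=(n+3)\,y^kz^{n+1-k}\eta-3\,d(xy^kz^{n+2-k}),\qquad o_{n,k}=d(y^{k+1}z^{n-k}\eta).$$
The exact term in $u_{n,k}$ belongs to $d(y^kJ)$, hence is a boundary, so the $u_{n,k}$ are homologous to a basis of $U$. The $o_{n,k}$ span $dU$, and their middle entries show that they are linearly independent.
\Edm

\begin{Rk}\label{missing}\rm
In~\cite{bp}, the summands $\CC[z]\theta$ and $\CC[z]\nu$ appear as $z\CC[z]\theta$ and $z\CC[z]\nu$; the lists are otherwise the same. One can check directly that the cycles $\theta$ and $\nu$ are needed. Give total degree 1 to the variables and to their differentials. The boundaries of total degree 2 include no non-zero 2-form, and the 1-forms among them are spanned by $d(x^2)$ and $d(xz)$. In this total degree, the lists of~\cite{bp} contain no 2-form and only closed 1-forms, whereas $d\theta=2\nu\neq0$.
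\end{Rk}

\section{From Poisson homology to Hochschild homology}

The relations of $B$ say that $x$ and $z$ commute and that $yh-hy=\xi(h)$ for $h=x,z$. So $B$ is the Ore extension $R[y;\xi]=\bigoplus_{m\geq0}Ry^m$. For the filtration $F_mB=\bigoplus_{i\leq m}Ry^i$, the algebra $\gr(B)$ is therefore $S$, with the bracket of Section 2. Note that $\phi$ is central in $B$, because $\xi(\phi)=0$.

Let $C$ be the normalized Hochschild complex of $B$. Thus $C_p=B\otimes(B/\CC)^{\otimes p}$ and
$$b(a_0\otimes\cdots\otimes a_p)=\sum_{i=0}^{p-1}(-1)^ia_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_p+(-1)^pa_pa_0\otimes a_1\otimes\cdots\otimes a_{p-1}.$$
We filter $C$ by the sum of the degrees in $y$, so that $\gr(C)$ is the normalized Hochschild complex of $S$. The \emph{symbol} $\sigma_m(c)$ of a chain $c\in F_mC$ is the form of weight $m$ obtained by projecting $c$ to $\gr_m(C)$ and applying the map
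\begin{equation}\label{hkr}
f_0\otimes\cdots\otimes f_p\longmapsto\frac1{p!}\,f_0\,df_1\wedge\cdots\wedge df_p .
\end{equation}
We need the following two standard facts.

\smallskip
(A) The spectral sequence (\ref{ss}) is that of the filtered complex $C$. The map (\ref{hkr}) identifies $E^1=HH_\bullet(S)$ with $\Omega$ (Hochschild-Kostant-Rosenberg theorem, see \cite{lod}, Section 3.2), and $d^1$ with $\delta$ (\cite{bry}, Section 3.1). Since $F_{-1}C=0$ and $\bigcup_mF_mC=C$, one has $E^\infty=\gr\,HH_\bullet(B)$ (\cite{wei}, Theorem 5.5.1). The edge morphism in weight $m$ is
$$e_m:H_\bullet(F_mC)\longrightarrow E^2_m,\qquad[c]\longmapsto[\sigma_m(c)].$$

(B) Connes' operator
$$\Delta(a_0\otimes\cdots\otimes a_p)=\sum_{i=0}^p(-1)^{pi}\,1\otimes a_i\otimes\cdots\otimes a_p\otimes a_0\otimes\cdots\otimes a_{i-1}$$
anticommutes with $b$ (\cite{lod}, Section 2.1). It preserves $F_mC$, and $\sigma_m\Delta=d\sigma_m$, because its $p+1$ terms all have the same symbol.
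\smallskip

We say that $c$ \emph{lifts} a form $\omega$ of weight $m$ if $c\in F_mC$, $b(c)=0$ and $\sigma_m(c)=\omega$.

\begin{Po}\label{lift}
Every element of $W$ of weight $m$ admits a lift.
\end{Po}
\Bdm
By (B), if $c$ lifts $\omega$, then $\Delta c$ lifts $d\omega$. Moreover, (\ref{extra}) gives $d(\phi^r\varepsilon)=3(r+1)\,\phi^rdx\wedge dy\wedge dz$. So it is enough to consider $M$, $N\theta$, $N\nu$, $U$ and $\CC[\phi]\varepsilon$.

\smallskip\noindent\textit{The spaces $M$, $N\theta$ and $N\nu$.}
A monomial $x^iy^mz^j$ is lifted by the same monomial in $C_0=B$. For $h\in R$, the forms $h\theta$ and $h\nu$ are lifted by $hz\otimes x-hx\otimes z$ and $h\otimes z\otimes x-h\otimes x\otimes z$, which are cycles because $R$ is commutative.

\smallskip\noindent\textit{The space $U$.}
The form $y^mz^j\eta$ is the symbol of
$$c=z^{j+1}\big((y-x)^m+(y-2x)^m\big)\otimes x+xz^jy^m\otimes z .$$
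In $B$ we have $(y-x)x=xy$, $\ (y-2x)x=x(y-x)$ and $yz=z(y-2x)$. Since $b(a\otimes a')=aa'-a'a$, the two terms of $c$ have respective boundaries
$$xz^{j+1}\big(y^m-(y-2x)^m\big)\qquad\mbox{and}\qquad xz^{j+1}\big((y-2x)^m-y^m\big).$$
Hence $b(c)=0$.

\smallskip\noindent\textit{The space $\CC[\phi]\varepsilon$.}
Let $\gamma\in B^{\otimes3}$ be the sum of the three cyclic permutations of the tensor $(x\otimes x+x\otimes y-y\otimes x)\otimes z$, that is,
\begin{eqnarray*}
\gamma&=&(x\otimes z+z\otimes x+y\otimes z-z\otimes y)\otimes x+(z\otimes x-x\otimes z)\otimes y\\
&&+\ (x\otimes x+x\otimes y-y\otimes x)\otimes z .
\end{eqnarray*}
By the relations of $B$, multiplying the first two factors of $\gamma$ gives zero. By cyclic invariance, the two other terms of $b(\gamma)$ vanish as well. The six terms of $\gamma$ which contain $y$ form the antisymmetrization of $x\otimes y\otimes z$, so $\sigma_1(\gamma)=\varepsilon$. Multiplying the first factor of $\gamma$ by the central element $\phi^r$, we get a lift of $\phi^r\varepsilon$.
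\Edm

\noindent\emph{Proof of Theorem \ref{main}.}
By Propositions~\ref{poisson} and~\ref{lift}, each $e_m$ is surjective: every class in $E^2_m$ is represented by a chain of $F_mC$ which is killed by $b$. The differentials $d^r$ are induced by $b$, so they vanish for $r\geq2$. Therefore
$$\gr\,HH_\bullet(B)=E^\infty=E^2=HP_\bullet(S),$$
and this identification sends the class of a cycle $c\in F_mC$ to $e_m[c]$.

The cycles written in Proposition~\ref{lift} define a linear map $W\to HH_\bullet(B)$. It respects the filtrations, and its associated graded map is the inverse of the above identification. As both filtrations are exhaustive and vanish in negative weights, this map is bijective. Sorting the summands of $W\simeq HP_\bullet(S)$ by their degree as forms gives the formulas of the theorem.
\Edm

As in~\cite{bp}, the edge morphisms determine the isomorphism on the associated graded space, and passing to $HH_\bullet(B)$ itself involves a choice of cycles. Some choice is unavoidable, since the filtered automorphism $y\mapsto y+x$ of $B$ is the identity on $S$ and moves the class of $y$ in $HH_0(B)$.

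\end{document}
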